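\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Erbium memories in silicon beyond the linewidth limit of spectral hole burning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erbium dopants in foundry-made silicon waveguides have optical linewidths below about 30~kHz once a strong magnetic field has frozen nearby paramagnetic impurities. In an atomic frequency comb memory, the linewidth is thought to reduce the efficiency twice, during preparation and during storage. This gives the accepted limit $e^{-4T/T_2}$ for a storage time $T$. Here we show theoretically that the first reduction can be removed. We derive the optimal comb for arbitrary stationary frequency noise and approach it arbitrarily closely by ideal optical pumping among three ground levels. For homogeneous broadening, the sharp limit is $e^{-2T/T_2}$, which doubles the storage time at no cost in optical depth. Incoherent pumping between two levels cannot reach this exponent. For slowly fluctuating impurities, the effective linewidth falls to at most $2/\pi$ of its conventional value, and to at most one half in the frozen limit. With sufficient cooperativity, the impurities set no efficiency ceiling at any magnetic field.
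\end{abstract}

\maketitle

\section{Introduction}

Quantum repeaters and photonic processors have to hold photons until they are needed. Erbium in silicon could do this at a telecommunication wavelength and on mass-produced chips. Homogeneous linewidths below 10~kHz were first found in waveguides made in a laboratory~\cite{gritsch}. Rinner \textit{et al.}~\cite{rinner23} then integrated the same emitters into commercial waveguides. At zero field they observed a narrow line together with a 9~MHz wide one, which they attributed to paramagnetic impurities. A field of 9~T suppressed the broad line and gave an upper bound of $28\pm10$~kHz on the linewidth. Recently, an atomic frequency comb (AFC)~\cite{afzelius09} in a foundry-made waveguide has stored light for more than $1\,\mu$s~\cite{rinner26}.

The linewidth matters because it limits the storage time $T$ of such memories. In the established description, the comb is a target shape convolved with a fixed line. Square teeth are then optimal, and the line reduces the efficiency by a factor that no tooth shape can change~\cite{bonarota,zang}. From simulations of the preparation, Jobez \textit{et al.}~\cite{jobez} concluded that this factor is at best $e^{-4T/T_2}$, where $T_2$ is the optical coherence time. Their limit is supported by experiments and is used to bound the multimode capacity~\cite{ortu}. Half of its exponent is the decay of the stored excitation. The other half arises because the burning laser cannot resolve the dopant frequencies better than their linewidth.

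In this work, we show that the second half is avoidable, because the ground levels of a dopant can accumulate the outcomes of many optical excitations. The pumping schemes are adapted from statistical tests with finite memory~\cite{cover,hellman,koplowitz}. We find the exact optimum of the comb preparation and evaluate it for homogeneous broadening and for paramagnetic impurities. The results are analytical, and no measurement or simulation is reported. They leave the linewidth of each dopant unchanged and improve the memory that can be built from it.

\section{Ensemble and memory}

We consider many weakly coupled dopants with independent transition frequencies $\delta+x(t)$. The static detuning $\delta$ is uniformly distributed over the band of interest. The noise $x(t)$ is stationary. Its statistics depend on a frozen environment $\xi$, such as the positions of the impurities, that is independent of $\delta$. A single dopant has the coherence function
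\begin{equation}
\chi_\xi(t)=e^{-t/2T_1}\Big\langle e^{-i\int_0^t x(t')\,dt'}\Big\rangle ,
\end{equation}
where $T_1$ is the optical lifetime and the brackets average over the noise at fixed $\xi$. We define
\begin{equation}
Z=e^{-i\delta T}\chi_\xi(T)=re^{i\theta},\qquad z=\mathrm{Re}\,Z .
\end{equation}
The symbol $\E$ denotes the average over $\xi$ and over one period $2\pi/T$ of $\delta$. The phase $\theta$ is then uniform and independent of $r$. The moments $M_q=\E\,r^q$ describe the ensemble.

We assume that the light does not alter the noise. We also assume that the pumping, and the wait before storage, are slow compared with the correlation time of $x$. Any comb preparation is then described by the probability $p(\delta,\xi)\in[0,1]$ that a dopant ends in the absorbing ground level, with $p$ periodic in $\delta$.

After a weak pulse, the polarization is proportional to $\int d\delta\,e^{-i\delta t}p\,\chi_\xi(t)$, averaged over $\xi$. By periodicity, this consists of peaks at $t=0,T,2T,\dots$, and causality halves the weight of the first. The normalized complex absorption is therefore $\Sigma(\omega)=c_0+2c_1e^{i\omega T}+\dots$, with
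\begin{equation}
c_0=\E\,p,\qquad c_1=\E[pZ].
\end{equation}

A waveguide of length $\ell$, with absorption coefficient $\alpha$ and loss $\alpha_L$, has the transmission amplitude $e^{-(\alpha_L+\alpha\Sigma)\ell/2}$. Its first echo has the efficiency $|\alpha\ell c_1|^2e^{-(\alpha_L+\alpha c_0)\ell}$~\cite{bonarota}. A resonator that is broader than the signal, with coupling, loss and absorption rates $\kappa$, $\kappa_L$ and $\kappa_a$, has the reflection amplitude $2\kappa/(\kappa+\kappa_L+\kappa_a\Sigma)-1$. Its first echo has the amplitude $-4\kappa\kappa_ac_1/(\kappa+\kappa_L+\kappa_ac_0)^2$~\cite{cavity}. Optimizing $\ell$ or $\kappa$ gives $\eta=4e^{-2}\lambda^2$ for the waveguide and $\eta=\lambda^2$ for the resonator, where
\begin{equation}
\lambda=\frac{|c_1|}{c_0+1/C}.
\label{eq:lambda}
\end{equation}
The cooperativity $C$ is $\alpha/\alpha_L$ or $\kappa_a/\kappa_L$, respectively. Absolute efficiencies below refer to the resonator, and ratios hold for both geometries. The limit $C\to0$ also describes optically thin waveguides like that of Ref.~\cite{rinner26}, for which $\eta\propto|c_1|^2$.

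\section{Optimal comb}

We first maximize Eq.~(\ref{eq:lambda}) over all $p$. Multiplying $Z$ by a constant phase does not change its distribution, so we may take $c_1$ real and positive. Then $\lambda/C=c_1-\lambda c_0$, and
\begin{equation}
\frac{\lambda}{C}=\E[p\,(z-\lambda)]\le\E(z-\lambda)_+ ,
\end{equation}
where $(y)_+=\max(y,0)$. The left side increases with $\lambda$, and the right side does not. Hence $\lambda\le\lambda_*$, where $\lambda_*$ is the unique solution of
\begin{equation}
\lambda_*=C\;\E(z-\lambda_*)_+ .
\label{eq:opt}
\end{equation}
Equality holds for the threshold rule $p_*$ that keeps a dopant exactly when $z>\lambda_*$. This is the Neyman--Pearson argument applied to the dopants.

Without decoherence, $r=1$, and $p_*$ is the known square comb. Its amplitude is $\lambda_0=\cos\varphi$ with $\tan\varphi-\varphi=\pi/C$. We call its efficiency $\eta_0$.

To compare with the convolution model, we need the excitation rate under a weak pump with spectrum $S(\omega)$. It is proportional to
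\begin{equation}
\int d\omega\,S(\omega)\,\mathrm{Re}\int_0^\infty dt\,e^{i(\omega-\delta)t}\chi_\xi(t).
\label{eq:rate}
\end{equation}
The component $e^{i\omega T}$ of $S$ thus modulates $p$ in proportion to $Z^*$, to first order in the pump. Consequently, $c_1$ acquires the factor $\E|Z|^2=M_2$, which is the Fourier transform of a shallow spectral hole. The convolution model applies this factor to every comb and leaves $c_0$ unchanged. Its best efficiency is
\begin{equation}
\eta_{\rm conv}=\eta_0M_2^2 .
\label{eq:conv}
\end{equation}

Now keep instead the dopants with $\cos\theta>\lambda_0$. This gives the same $c_0$ as the ideal square comb, and it multiplies $c_1$ by $\E\,r=M_1$. For every noise process and every $C$, the optimum therefore obeys
\begin{equation}
\eta_*\ge\eta_0M_1^2 .
\label{eq:main}
\end{equation}
Since $r\le1$, this is never below Eq.~(\ref{eq:conv}).

Equation~(\ref{eq:main}) is an equality in two cases. If $r$ is the same for all dopants, $\lambda_*=r\lambda_0$ solves Eq.~(\ref{eq:opt}). If $C\to0$, then $\lambda_*/C\to\E(z)_+=M_1/\pi$, whereas $\lambda_0/C\to1/\pi$.

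In the opposite limit, we use that $\E(z-\lambda)_+$ is positive precisely for $\lambda<\operatorname{ess\,sup}r$. It follows that
\begin{equation}
\lambda_*\to\operatorname{ess\,sup}r\qquad(C\to\infty).
\label{eq:sup}
\end{equation}
A strongly coupled memory is thus limited by its most coherent dopants.

\section{Comb preparation}

The optimum requires a sharp threshold on $z$, which we now construct by optical pumping. For $S(\omega)=1\pm\cos\omega T$, Eq.~(\ref{eq:rate}) gives a rate proportional to $1\pm z$. These are the spectra of weak pulse pairs with separation $T$, as used for accumulated echoes and the first AFC memory~\cite{pairs}. A single excitation reveals little about $z$, so the dopant has to combine many.

We use three long-lived ground levels: the absorbing level $|1\rangle$, a shelf $|0\rangle$ and a work level $|w\rangle$. We assume that population can be pumped from one level to another without affecting the third. The transitions share the same $\delta$ and $x(t)$, up to known offsets that are compensated by the phase of the pump. One cycle has two steps:
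\begin{enumerate}
\item Move all dopants from $|1\rangle$ to $|w\rangle$. Pump them back with the spectrum $1+\cos\omega T$ and the dose $K(1-\lambda_*)$. Move those left in $|w\rangle$ to $|0\rangle$.
\item Move all dopants from $|0\rangle$ to $|w\rangle$. Pump them back with the spectrum $1-\cos\omega T$ and the dose $K(1+\lambda_*)$. Move those left in $|w\rangle$ to $|1\rangle$.
\end{enumerate}
The moves use spectrally flat pumping. A dopant changes its level only if it escapes the modulated pump for a whole step, in analogy to the run tests of Refs.~\cite{cover,koplowitz}. This has the probabilities
\begin{equation}
u=e^{-K(1-\lambda_*)(1+z)},\qquad v=e^{-K(1+\lambda_*)(1-z)}
\end{equation}
in the first and second step. Their ratio is $v/u=e^{2K(z-\lambda_*)}$.

A cycle maps $p$ to $(1-u)(1-v)p+v$, with the fixed point $\bar p=v/(u+v-uv)$. The denominator is at least $\max(u,v)$. Thus $\bar p\le v/u$ and $1-\bar p\le u/v$, so that
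\begin{equation}
|\bar p-p_*|\le e^{-2K|z-\lambda_*|}.
\label{eq:edge}
\end{equation}
In addition, $\max(u,v)\ge e^{-K(1-\lambda_*^2)}\ge e^{-K}$. After $N$ cycles, $p$ is therefore within $\exp(-Ne^{-K})$ of $\bar p$.

Using $ye^{-2Ky}\le1/(2eK)$ and $|z-\lambda_*|\le2$, we obtain
\begin{equation}
\begin{split}
D&:=\E[(p_*-p)(z-\lambda_*)]\\
&\phantom{:}\le\frac{1}{2eK}+2\exp(-Ne^{-K}).
\end{split}
\end{equation}
By Eq.~(\ref{eq:opt}), $\mathrm{Re}\,c_1=\lambda_*(c_0+1/C)-D$, and hence $\lambda\ge\lambda_*-CD$. Three levels thus approach the optimum arbitrarily closely, for any stationary noise. The price is a preparation time that grows as $e^K$.

More levels shorten this time. Consider a ladder of $2n$ ground levels, such as the eight hyperfine levels of $^{167}$Er, whose $\Delta m_I=\pm1$ bands are resolved in other hosts~\cite{hyperfine}. We pump upwards at a rate proportional to $(1-\lambda_*)(1+z)$ and downwards at a rate proportional to $(1+\lambda_*)(1-z)$. This realizes a saturating counter of the kind studied by Hellman and Cover~\cite{hellman}. It is a random walk with reflecting ends and relaxes in $O(n^2)$ pumping steps. By detailed balance, neighboring populations then have the ratio
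\begin{equation}
\rho=\frac{(1-\lambda_*)(1+z)}{(1+\lambda_*)(1-z)} .
\end{equation}
Finally, we collect the upper half of the ladder in the absorbing level and leave the lower half shelved. This gives
\begin{equation}
p=\frac{\rho^n}{1+\rho^n}
=\frac{1+\tanh[n(\operatorname{artanh}z-\operatorname{artanh}\lambda_*)]}{2}.
\label{eq:ladder}
\end{equation}
The slope of $\operatorname{artanh}$ is at least one, so Eq.~(\ref{eq:edge}) holds with $K=n$. The overall pump strength cancels from $\rho$. The final comb therefore does not depend on where a dopant sits in the waveguide mode.

\section{Homogeneous broadening}

With the optimum established, we turn to specific noise sources. For homogeneous broadening, all dopants have $r=e^{-T/T_2}$. Equation~(\ref{eq:conv}) then reproduces the limit of Ref.~\cite{jobez}, $\eta_{\rm conv}=\eta_0e^{-4T/T_2}$. In contrast, Eq.~(\ref{eq:opt}) gives
\begin{equation}
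\eta_*=\eta_0\,e^{-2T/T_2}
\label{eq:hom}
\end{equation}
at every cooperativity. Only the decay during storage remains. At equal efficiency and optical depth, the storage time doubles, and so does the temporal multimode capacity of Ref.~\cite{ortu}.

The third level is necessary for this exponent if the pumping is incoherent. To see this, consider any sequence that moves population between two ground levels,
\begin{equation}
\partial_tp=U_1(1-p)-U_2\,p ,
\end{equation}
starting from a flat $p$. The rates $U_i$ may depend on time. They are nonnegative periodic spectra convolved with the Lorentzian line. As functions of $\theta$, they are thus positive mixtures of shifted Poisson kernels $(1-r^2)/(1-2r\cos\theta+r^2)$.

The logarithmic derivative of this kernel is at most $h=2r/(1-r^2)$ in magnitude. With primes denoting $\partial_\theta$, it follows that $|U_i'|\le hU_i$. Differentiating the rate equation gives
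\begin{equation}
\partial_tp'=-(U_1+U_2)p'+U_1'(1-p)-U_2'\,p .
\end{equation}
The last two terms are bounded by $h(U_1+U_2)$, so $|p'|\le h$ at all times. An integration by parts bounds the first Fourier coefficient of $p$ by $2h/\pi$. Therefore
\begin{equation}
\lambda\le C|c_1|\le\frac{4C}{\pi}\,\frac{r^2}{1-r^2}.
\label{eq:two}
\end{equation}
At fixed $C$, every such sequence has $\eta=O(e^{-4T/T_2})$, whatever its duration or pump spectra. This proves the exponent of Ref.~\cite{jobez} for incoherent two-level pumping.

A finite ladder already gives much of the gain. For eight levels and weak absorption, we set $n=4$ and $\lambda_*=0$ in Eq.~(\ref{eq:ladder}). Then $c_0=1/2$, as for the best conventional comb, and
\begin{equation}
\begin{split}
c_1&=\E\,\frac{2z^2(1+z^2)}{1+6z^2+z^4}\\
&=2-\sum_\pm\frac{5\pm7/\sqrt2}{\sqrt{A_\pm(A_\pm+r^2)}},
\end{split}
\label{eq:eight}
\end{equation}
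with $A_\pm=3\pm2\sqrt2$. The second line follows from partial fractions and $\E(A+z^2)^{-1}=[A(A+r^2)]^{-1/2}$. Table~\ref{tab} lists the resulting $\eta/\eta_0=(\pi c_1)^2$. At long times $c_1\simeq r^2$, so the gain of this ladder over the convolution model saturates at $\pi^2\approx10$.

\begin{table}
\begin{tabular}{c||c|c|c}
$T/T_2$ & convolution & eight levels & optimum\\ \hline\hline
0.5 & 0.135 & 0.317 & 0.368\\ \hline
1 & 0.018 & 0.086 & 0.135\\ \hline
2 & 0.00034 & 0.0029 & 0.018
\end{tabular}
\caption{\label{tab}Relative efficiency $\eta/\eta_0$ for homogeneous broadening and weak absorption, from Eqs.~(\ref{eq:conv}), (\ref{eq:eight}) and (\ref{eq:hom}). A homogeneous linewidth of 28~kHz corresponds to $T_2\approx11\,\mu$s.}
\end{table}

\section{Paramagnetic impurities}

Impurities differ from homogeneous broadening because each dopant has its own set of neighbors. We use the standard model of a dilute bath~\cite{klauder}, $x=\sum_jJ_j(s_j-\langle s_j\rangle)$ with $s_j=\pm1/2$. The spins are uncorrelated at equal times. In a field $B$ and at temperature $\Theta$, they have the variance $m/4$, where
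\begin{equation}
m=\operatorname{sech}^2(g\mu_BB/2k_B\Theta).
\end{equation}
The impurity positions form a Poisson process, and $J_j$ falls with the cube of the distance. The values $|J_j|$ thus form a Poisson process of intensity $4\Gamma_0\,dJ/J^2$, which defines $\Gamma_0$. We omit the lifetime and any homogeneous dephasing, since a common factor in $r$ simply multiplies $\lambda_*$.

We first allow arbitrary stationary spin dynamics, including flip-flops between the impurities. From $\cos y\ge1-y^2/2$ and the Cauchy--Schwarz inequality,
\begin{equation}
r\ge1-Y,\qquad Y=\frac{T^2\langle x^2\rangle}{2}=\frac{mT^2}{8}\sum_jJ_j^2 .
\end{equation}
Campbell's formula gives $\E e^{-qY}=\exp(-\Gamma_0T\sqrt{2\pi mq})$. This is the one-sided L\'evy law known from single molecules in glasses~\cite{barkai}. Its distribution function is
\begin{equation}
P(Y\le y)=\operatorname{erfc}\!\Big(\Gamma_0T\sqrt{\pi m/2y}\Big).
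\label{eq:levy}
\end{equation}
It is positive for all $y>0$, so $\operatorname{ess\,sup}r=1$. By Eq.~(\ref{eq:sup}), the efficiency loss caused by the impurities vanishes as $C\to\infty$, even if they are unpolarized. The convolution model instead has the ceiling $M_2^2$.

Exact results follow in the limit where the spins are static during storage but randomize during preparation. Then $r^2=\prod_j[1-m\sin^2(J_jT/2)]$. We apply Campbell's formula and substitute $\phi=JT/2$. Folding the integral with $\sum_k(\phi+k\pi)^{-2}=\sin^{-2}\phi$ gives
\begin{equation}
M_q=e^{-a\Psi(q)},\qquad a=2\Gamma_0T,
\label{eq:moments}
\end{equation}
where
\begin{equation}
\begin{split}
\Psi(q)&=\int_0^{\pi/2}\frac{1-(1-m\sin^2\phi)^{q/2}}{\sin^2\phi}\,d\phi\\
&=qm\int_0^{\pi/2}\frac{\cos^2\phi\;d\phi}{(1-m\sin^2\phi)^{1-q/2}} .
\end{split}
\label{eq:psi}
\end{equation}
The second form is obtained by parts.

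For $q=2$ we find $M_2=e^{-\pi\Gamma T}$ with $\Gamma=m\Gamma_0$. This is the familiar Lorentzian hole and its freezing law~\cite{bottger}. For $q=1$ we find $M_1=e^{-\pi\Gamma'T}$ with
\begin{equation}
\frac{\Gamma'}{\Gamma}=\frac2\pi\int_0^{\pi/2}\frac{\cos^2\phi\;d\phi}{\sqrt{1-m\sin^2\phi}} .
\label{eq:ratio}
\end{equation}
This ratio falls from $2/\pi$ at $m=1$ to $1/2$ as $m\to0$. By Eq.~(\ref{eq:main}), the optimal memory performs at least as well as a conventional one with the narrower width $\Gamma'$. For weak absorption, $\Gamma'$ is the best possible value.

Larger gains require discarding noisy dopants, and we now determine their cost. According to Eq.~(\ref{eq:opt}), reaching $\lambda=e^{-y}<1$ takes the cooperativity $C_{\min}=\lambda/\E(z-\lambda)_+$. At fixed $m$ and $\eta=\lambda^2$, and for $T\to\infty$, it obeys
\begin{equation}
\ln C_{\min}\simeq\frac{\pi m\,\Gamma_0^2T^2}{\ln(1/\eta)}=\frac{\pi ma^2}{8y}.
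\label{eq:cost}
\end{equation}

For the lower bound on $C_{\min}$, Markov's inequality gives $\E(z-\lambda)_+\le P(r>\lambda)\le e^{qy-a\Psi(q)}$. Rescaling $\phi$ by $\sqrt q$ in Eq.~(\ref{eq:psi}) shows that $\Psi(q)\simeq\sqrt{\pi mq/2}$ for large $q$. The choice $q=\pi ma^2/8y^2$ then yields the claimed exponent.

For the upper bound, fix $0<\epsilon<1$. With probability $e^{-a\sqrt{m/\epsilon}}$, no impurity has $mJ_j^2T^2/4>\epsilon$. Independently, the weaker impurities contribute at most $(1-\epsilon)^2y$ to $Y$ with probability at least $P(Y\le(1-\epsilon)^2y)$. If both events occur, $-\ln r\le Y/(1-\epsilon)\le(1-\epsilon)y$. The average of $(z-\lambda)_+$ over $\theta$ then exceeds a positive constant that is independent of $T$. With Eq.~(\ref{eq:levy}), this gives
\begin{equation}
\ln C_{\min}\le\frac{\pi ma^2}{8y(1-\epsilon)^2}+O(a).
\end{equation}
Letting $\epsilon\to0$ proves Eq.~(\ref{eq:cost}). The storage time at fixed efficiency is thus unbounded in this model, but it grows only as $\sqrt{\ln C}$.

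At large $C$, part of this gain is accessible with just two ground levels, as in the $^{170}$Er of Ref.~\cite{rinner23}. One-way burning with the spectrum $1-\cos\omega T$ leaves $p=e^{-K(1-z)}$. Averaging over $\theta$ gives
\begin{equation}
c_0=e^{-K}\sum_{k\ge0}\frac{(K/2)^{2k}}{(k!)^2}M_{2k},\qquad c_1=c_0+\partial_Kc_0 .
\end{equation}
For $m=1$, Eq.~(\ref{eq:psi}) yields $M_{2k}=M_2^{\,b_k}$ with $b_k=2k\binom{2k}{k}4^{-k}$. As an example, take $M_2=1/2$, $K=6$ and $C=100$. The series give $c_0=0.0536$ and $c_1=0.0415$, and thus $\eta=43\,\%$. The convolution model allows $20\,\%$ at this cooperativity and at most $25\,\%$ at any other.

\section{Magnetic field dependence}

We finally apply these results to the conditions of Ref.~\cite{rinner23}. For $g=2$ and $\Theta=2$~K, Eq.~(\ref{eq:ratio}) gives $\Gamma'/\Gamma=0.60$, $0.52$ and $0.50$ at 1, 4 and 9~T. At 9~T, the effective width is therefore halved, whether the remaining broadening is homogeneous, caused by slow impurities, or both. An optimally prepared memory with the reported 28~kHz line would match a conventional one with a 14~kHz line. The 10~kHz line of the laboratory-made samples~\cite{gritsch}, if homogeneous, would act as a 5~kHz line. The measured values are upper bounds, and the same ratio applies to the true widths.

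At low field, Rinner \textit{et al.} assign the 9~MHz line to only some of the dopants. Let $F$ be the unaffected fraction. Once the other dopants have dephased, the convolution model caps the efficiency at $F^2$. In Eq.~(\ref{eq:opt}), however, their contribution is nonnegative and can be dropped. This gives
\begin{equation}
\lambda_*(C)\ge\lambda_*^{\rm narrow}(FC),
\end{equation}
where the right side is the optimum for the unaffected dopants alone. The broad line thus costs at most a factor $1/F$ in cooperativity, regardless of its width and dynamics. In a resonator with that margin, optical pumping can remove its effect without a freezing field.

\section{Summary and outlook}

We have determined the best first-echo efficiency of a periodic comb under arbitrary stationary frequency noise, and shown that ideal pumping among three ground levels approaches it. The limit $e^{-4T/T_2}$ is replaced by the sharp limit $e^{-2T/T_2}$. For a dilute impurity bath, the ceiling of the convolution model disappears, and Eq.~(\ref{eq:cost}) gives the asymptotic cost in the slow-bath limit.

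Several steps separate this from a device. The full gain requires level-selective pumping, for example in $^{167}$Er, which to our knowledge has not been demonstrated in silicon. The level splittings must be uniform across the ensemble to well within $1/T$. The ground levels must also outlive the longer preparation, for which the Zeeman lifetimes of many seconds reported in Ref.~\cite{rinner26} are encouraging. Furthermore, our model excludes laser-induced spectral diffusion~\cite{fruh}, which limits the storage time of the present silicon memory~\cite{rinner26} and may worsen with longer pumping. The small optical depth of those chips has to be raised by other means.

None of the arguments is specific to silicon. A first test could use a crystal with resolved hyperfine structure, by comparing the echo decay after conventional burning with that after pumping on the ladder.

\end{document}
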